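\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The first--order barrier for multidimensional TVD schemes.\\
Isotropic and dual total variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodman and LeVeque proved in 1985 that a conservative, total variation diminishing scheme in two space variables is at most first--order accurate. Their theorem concerns the anisotropic total variation, and numerical evidence has since suggested that discretizations of the Euclidean total variation might escape it. We prove that the barrier persists for the classical isotropic total variation, for the Raviart--Thomas total variation, and for Condat's dual total variation. The result covers all conservative schemes with a bounded stencil and Lipschitz continuous numerical fluxes, and all scalar conservation laws except linear advection at integer Courant numbers. The proof joins two one--dimensional profiles across a thick layer, which produces a transport cost that the scheme cannot increase. From this cost we derive a contraction property and entropy inequalities. Together, they would turn any scheme of order higher than one into a local scheme that advects all polynomials exactly.
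\end{abstract}

\section{Introduction}

\subsubsection*{Objective of this paper}

We study difference schemes for the scalar conservation law
\begin{equation}\label{law}
\partial_tu+\partial_xf_1(u)+\partial_yf_2(u)=0
\end{equation}
with smooth fluxes. The total variation of an entropy solution does not increase in time, and a scheme with the same property is called total variation diminishing (TVD). In one space variable, Harten \cite{Harten} showed that this property is compatible with high resolution, and it became a basic principle in the design of limiters. In two variables, Goodman and LeVeque \cite{GL} proved that a conservative TVD scheme is at most first--order accurate, apart from trivial cases.

Their discrete total variation approximates $\int(|\partial_xu|+|\partial_yu|)$, rather than the rotation invariant quantity $\int|\nabla u|$. Several discretizations of the latter are in use, notably in image processing \cite{ROF,HRH,Condat,CP,CC}. Krivodonova and Smirnov \cite{KS} proposed to define the TVD property through one of them, based on duality. They reported computations in which a limited second--order discontinuous Galerkin method diminishes this variation of the cell averages. This raises the following question, which to our knowledge has remained open: \emph{can a scheme of order higher than one be TVD when the gradient is measured in the Euclidean norm?}

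We show that the answer is negative, for the isotropic as well as for the dual definitions. The conclusion concerns the global $L^1$ error, and the numerical fluxes need not be differentiable and may depend on the mesh size.

\subsubsection*{Anisotropic versus isotropic variation}

Goodman and LeVeque paste two one--dimensional profiles along a grid line. Since their variation is the sum of a horizontal and a vertical part, the junction contributes exactly the $\ell^1$ distance between the profiles. The TVD property then leads to $\ell^1$ contraction, hence to monotonicity \cite{CT} and to first--order accuracy \cite{HHL}. With the Euclidean norm the two parts interact. Smearing the junction lowers the variation, and this can hide an increase of the $\ell^1$ distance.

We keep their idea of pasting two profiles, but spread the transition over $H\gg1$ rows. For monotone profiles, the excess of variation is then of order $1/H$. Its coefficient is a discrete version of the Benamou--Brenier action \cite{BB}, akin to the discrete transport metrics of Maas \cite{Maas}, and a TVD scheme cannot increase it. The corresponding Wasserstein contraction for exact solutions is due to Bolley, Brenier, and Loeper \cite{BBL}. In place of monotonicity, we extract from this property two inequalities for small perturbations of affine data. One is an entropy inequality, which gives a sign to the flux error. (For the connection between entropy inequalities and accuracy, see Osher and Tadmor \cite{OT}.) The other is a quadratic contraction, which forces a flux error of one sign to vanish.

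\subsubsection*{Outline of this paper}

\begin{itemize}
\item Section~2 introduces the discrete variations and the schemes, and states the results.
\item Section~3 reduces the problem to schemes for linear advection whose flux is exact on affine data.
\item Section~4 constructs the transport cost and bounds it from both sides.
\item Section~5 derives the contraction and entropy inequalities, and Section~6 concludes by an induction on the degree of exactness.
\item Section~7 applies the results to standard high--resolution methods.
\end{itemize}

\section{A framework for multidimensional TVD schemes}

\subsection{Discrete total variations}

For $u:\Z^2\to\R$, set $D_1u_{ij}=u_{i+1,j}-u_{ij}$ and $D_2u_{ij}=u_{i,j+1}-u_{ij}$. A dual field consists of values $\varphi_{ij}$ on the vertical edges $(i+\frac12,j)$ and values $\psi_{ij}$ on the horizontal edges $(i,j+\frac12)$. Each edge has four \emph{neighbors}, namely the perpendicular edges sharing an endpoint with it, and a bar denotes the average over these four. For finitely supported $u$ we consider
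\begin{equation}\label{pairing}
\sup_{\varphi,\psi}\ \sum_{i,j}\big(\varphi_{ij}D_1u_{ij}+\psi_{ij}D_2u_{ij}\big)
\end{equation}
under one of the following sets of constraints.
\begin{itemize}
\item The \emph{isotropic} variation $\TV_{\rm iso}(u)=\sum((D_1u)^2+(D_2u)^2)^{1/2}$ corresponds to $\varphi_{ij}^2+\psi_{ij}^2\le1$.
\item The \emph{Raviart--Thomas} variation $\TV_{\rm RT}$ (see \cite{CC,CP}) corresponds to $\varphi^2+\psi^2\le1$ for every pair of neighboring edges.
\item The \emph{edge} variation $\TV_{\rm e}$ corresponds to $\varphi^2+\bar\psi^2\le1$ on vertical edges and $\bar\varphi^2+\psi^2\le1$ on horizontal edges.
\item The \emph{dual} variation $\TV_{\rm d}$ of Condat \cite{Condat} (see also \cite{HRH}) adds to the edge constraints the condition $(\varphi_{i-1,j}+\varphi_{ij})^2+(\psi_{i,j-1}+\psi_{ij})^2\le4$.
\end{itemize}
Comparing the constraints gives $\TV_{\rm RT}\le\TV_{\rm iso}$ and $\TV_{\rm RT}\le\TV_{\rm d}\le\TV_{\rm e}$. All four functionals are therefore covered by the next definition.

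\begin{definition}
A seminorm $J$ on finitely supported grid functions is \emph{admissible} if either $\TV_{\rm RT}\le J\le\TV_{\rm iso}$ (the isotropic case) or $\TV_{\rm RT}\le J\le\TV_{\rm e}$ (the edge case).
\end{definition}

In both cases $\|D_1u\|_1\le J(u)\le\|D_1u\|_1+\|D_2u\|_1$. Norms and scalar products of sequences carry no factor of the mesh size.

\subsection{Terminology and assumptions}

Fix $\lambda>0$, an integer $R\ge0$, and an open interval $\mathcal I\ni0$, and put $r=R+1$. With mesh size $h$ and time step $\lambda h$, a conservative scheme reads
\begin{equation}\label{scheme}
(S_hu)_{ij}=u_{ij}-(F_{ij}-F_{i-1,j})-(G_{ij}-G_{i,j-1}),
\end{equation}
where $F_{ij}=F_h((u_{i+k,j+l})_{|k|,|l|\le R})$, and likewise for $G_{ij}$. We assume that $F_h,G_h$ are Lipschitz continuous on bounded sets, uniformly in $h$, and take the values $\lambda f_1(c)$, $\lambda f_2(c)$ on the constant state $c$. The scheme is \emph{$J$--diminishing} if $J(S_hu)\le J(u)$ for all $h$ and all finitely supported $u$ with values in $\mathcal I$.

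On data $w=(w_i)$ independent of $j$, the scheme becomes (omitting the index $h$)
\begin{equation}\label{oned}
(Tw)_i=w_i-g_i(w)+g_{i-1}(w),\qquad g_i(w)=g(w_{i-R},\ldots,w_{i+R}),
\end{equation}
where $g$ is the restriction of $F$. We write $g(w)=g_0(w)$ and $\Delta w_i=w_{i+1}-w_i$, and we denote by $\iota$ the sequence $\iota_i=i$.

Accuracy will be tested on plane waves. Let $u(x,t)$, $0\le t\le t_*$, be a smooth solution of \eqref{law} with nonzero data $U\in C_c^\infty(\R;\mathcal I)$. For $z>0$ and $\bar x\in\R$, the function $u(zx+\bar x,zt)$ is again a solution. We set
$$
\mathcal E_h(z,\bar x)=\inf_{w\in\ell^1}\ \max_{0\le zn\lambda h\le t_*}\ h\sum_i\big|(T_h^nw)_i-u(zih+\bar x,zn\lambda h)\big|.
$$
This is the $L^1$ error for the most favorable discretization of the initial data.

\subsection{Main results}

\begin{theorem}[First--order barrier]\label{main}
Let $J$ be admissible and let the scheme \eqref{scheme} be $J$--diminishing. If $\lambda f_1'(U(x))\notin\Z$ for some $x$, then there exist $z>0$ and $\bar x\in[0,1]$ such that
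$$
\limsup_{h\to0}\ h^{-1}\mathcal E_h(z,\bar x)>0.
$$
If the numerical fluxes do not depend on $h$, one can take $z=1$.
\end{theorem}

The same holds with the axes exchanged. By finite speed of propagation, one may also cut off the plane wave in the transverse variable. Hence a $J$--diminishing scheme can have an $L^1(\R^2)$ error $o(h)$ on all smooth compactly supported solutions only if $\lambda f_1'$ and $\lambda f_2'$ are constant integers on $\mathcal I$. This exception is necessary, since the exact evolution is then a shift of the grid.

Theorem~\ref{main} will be deduced from the following statement on linear advection.

\begin{theorem}[No TVD flux is exact on affine data]\label{linear}
Let $J$ be admissible, $\mathcal I=\R$, and $\nu\in\R\setminus\Z$. There is no $J$--diminishing map $S$ of the form \eqref{scheme}, with globally Lipschitz continuous fluxes, such that
\begin{equation}\label{affine}
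g(w+c)=g(w)+\nu c\quad\text{for all }w\text{ and }c\in\R,\qquad
g(z\iota)=\tfrac12\nu(1-\nu)z\quad\text{for all }z>0.
\end{equation}
\end{theorem}

\section{Reduction to linear advection}

We first allow for a nonzero state at infinity.

\begin{lemma}[Change of background]\label{background}
For every admissible $J$ there is an admissible $J'$ such that each $J$--diminishing scheme satisfies $J'(S(c+w)-c)\le J'(w)$, whenever $w$ is finitely supported and both $c$ and $c+w$ take values in $\mathcal I$.
\end{lemma}

\begin{proof}
Let $w^{A,K}$ be the sum of the translates of $w$ by the vectors $(Ak,Al)$, $1\le k,l\le K$, and define the seminorm
$$
J'(w)=\limsup_{A\to\infty}\ \limsup_{K\to\infty}\ K^{-2}J(w^{A,K}).
$$
The upper bound on $J'$ follows from the triangle inequality. The lower bound holds because $\TV_{\rm RT}$ is additive on functions with distant supports: its constraints are preserved when components of a field are set to zero. Now apply the TVD inequality to $c\mathbf 1_{[0,A(K+1)]^2}+w^{A,K}$. For large fixed $A$, the boundary of the square contributes $O(K)$ to either side, so that $J((S(c+w)-c)^{A,K})\le J(w^{A,K})+O(K)$.
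\end{proof}

\begin{proof}[Proof that Theorem~\ref{linear} implies Theorem~\ref{main}]
Suppose that $\mathcal E_h(z,\bar x)=o(h)$ for all $z>0$ and $\bar x\in[0,1]$. For fluxes independent of $h$, this follows from the case $z=1$, since then $z\mathcal E_h(z,\bar x)=\mathcal E_{zh}(1,\bar x)$.

By Sard's theorem, $U$ attains a nonzero regular value at which $\lambda f_1'\notin\Z$. As $U$ has compact support, there is $x_0$ with $U'(x_0)>0$ and $\nu:=\lambda f_1'(U(x_0))\notin\Z$. Let $\zeta$ be a smooth probability density, supported in a small rectangle near $(x_0,0)$ on which $0<t<t_*$ and $u_x>0$. Define
$$
F^{\zeta,h}(w)=\iint\zeta\,\Phi_w\,dx\,dt,\qquad
\Phi_w=\frac{F_h(u+hu_xw)-\lambda f_1(u)}{hu_x},
$$
and define $G^{\zeta,h}$ in the same way. The corresponding scheme is an average of maps $w\mapsto(S_h(c+\eps w)-c)/\eps$. It therefore diminishes $J'(w)$, for any given $w$, once $h$ is small. Using Ascoli's theorem, we first let $h\to0$ and then let $\zeta$ concentrate at $(x_0,0)$, along subsequences. This produces a $J'$--diminishing scheme with globally Lipschitz fluxes. It remains to check \eqref{affine}.

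Put $\hat\nu=\lambda f_1'(u)$. For fixed $w$ and $c$, the function $\Phi_w$ is bounded uniformly in $h$, and Taylor's formula gives
$$
\Phi_{w+c}(x,t)=\Phi_w(x+hc,t)+c\hat\nu(x,t)+O(h).
$$
Integration against $\zeta$ yields the first identity in \eqref{affine} in the limit.

For the second one, fix $z$ and $\bar x$, put $h'=zh$, and evaluate all functions at the points $(ih'+\bar x,n\lambda h')$. The Lax--Wendroff flux $\Gamma=\lambda f_1(u)+\frac12h'u_x\hat\nu(1-\hat\nu)$ satisfies
$$
u_i^{n+1}-u_i^n+\Gamma_i^n-\Gamma_{i-1}^n=O(h^3),
$$
and the left--hand side vanishes outside $O(h^{-2})$ points. Let $\chi=\int_{-\infty}^x\zeta/u_x$. By assumption, $u^n$ is within $o(1)$ in $\ell^1$ of a solution of the scheme, uniformly in $n$. The differences of $\chi$ are $O(h)$ and there are $O(1/h)$ time levels, so summation by parts gives $\sum_{i,n}\chi_i^n(u^{n+1}-T_hu^n)_i=o(1)$. Combining the two relations, we find
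$$
\sum_{i,n}(\chi_{i+1}^n-\chi_i^n)\big(g_{h,i}(u^n)-\Gamma_i^n\big)=o(1).
$$
On the support of $\zeta$ we have $g_{h,i}(u^n)-\Gamma_i^n=hu_x\Psi+O(h^2)$, where $\Psi=\Phi_{z\iota}-\frac12z\hat\nu(1-\hat\nu)$. Hence $h'^2\sum_{i,n}(\zeta\Psi)_i^n\to0$.

These sums are bounded and $h'$--periodic in $\bar x$. Integrating over $\bar x\in[0,1]$ and using dominated convergence, we obtain $h'\sum_n\int(\zeta\Psi)(x,n\lambda h')\,dx\to0$. The last integral is Lipschitz continuous in time, uniformly in $h$: take $u$ as the variable of integration, and note that $\Psi$ is uniformly Lipschitz in $u_x$ for fixed $u$. Thus $\iint\zeta\Psi\to0$, which gives the second identity in \eqref{affine} and contradicts Theorem~\ref{linear}.
\end{proof}

Throughout Sections~4 to 6, $S$ is a $J$--diminishing scheme with globally Lipschitz fluxes satisfying \eqref{affine}, and we prove that $\nu\in\Z$. Two normalizations are available. By Lemma~\ref{background}, we may assume that $J(S(c+w)-c)\le J(w)$ for all constants $c$. Next, $F(0)=0$ by \eqref{affine}, and we may take $G(0)=0$. Replace $F$ by a subsequential limit of
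$$
\frac1{\log Z}\int_1^Z\frac{F(zw)}z\,\frac{dz}z\qquad(Z\to\infty),
$$
and do the same for $G$. All the assumptions are preserved, and now $S(zw)=zS(w)$ for $z>0$.

\section{A transport cost for thick transition layers}

\subsection{Definition and main estimates}

A \emph{profile} is a nondecreasing sequence $u$ such that $\Delta u$ is finitely supported. Whenever two profiles $u,v$ are compared, they have the same limits $a\le b$ at $-\infty$ and $+\infty$. For integers $H\gg\kappa\ge1$, let $\mathcal Z_{\kappa,H}(u,v)$ be the set of grid functions $Z$ such that $Z-a$ is finitely supported and
\begin{align*}
Z_{ij}&=b&&\text{for }|i-H|\le\kappa,\quad-\kappa\le j\le2H^4+\kappa,\\
Z_{ij}&=\begin{cases}u_i,&l\text{ even},\\ v_i,&l\text{ odd},\end{cases}
&&\text{for }i\le H+\kappa,\quad|j-lH|\le\kappa,\quad0\le l\le2H^3.
\end{align*}
Thus $Z$ passes back and forth between $u$ and $v$ across $2H^3$ layers of thickness $H$. We set
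$$
\D_0(u,v)=\sup_\kappa\ \limsup_{H\to\infty}\ \inf_{Z\in\mathcal Z_{\kappa,H}(u,v)}\frac{J(Z-a)-4(b-a)H^4}{2H^2}.
$$
The \emph{cost} $\D$ is the lower semicontinuous envelope of $\D_0$ for the $\ell^1$ distance between pairs of profiles.

\begin{proposition}[Decay of the cost]\label{decay}
The function $\D$ is jointly convex with values in $[0,\infty]$. The map $T$ sends profiles to profiles, and $\D(Tu,Tv)\le\D(u,v)$.
\end{proposition}

Lower bounds come from a discrete Hamilton--Jacobi inequality, and upper bounds from paths.

\begin{lemma}[Lower bound]\label{lower}
Let $\theta_i(y)$, $i\in\Z$, $0\le y\le1$, be such that $\Delta\theta_i$ and $\partial_y\theta_i$ are bounded and Lipschitz in $y$, uniformly in $i$, and
\begin{equation}\label{HJ}
2\partial_y\theta_i+\max\big\{(\Delta\theta_{i-1})^2,(\Delta\theta_i)^2\big\}\le0.
\end{equation}
Then $\D(u,v)\ge\langle\theta(1),\Delta v\rangle-\langle\theta(0),\Delta u\rangle$.
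\end{lemma}

\begin{lemma}[Upper bound]\label{upper}
Let $\gamma(y)$, $0\le y\le1$, be a $C^1$ path of profiles with fixed limits, let $m_i(y),\tilde m_i(y)\ge0$ be Lipschitz functions, and let $\xi_i,\tilde\xi_i$ be constants. Assume that $\Delta\gamma,m,\tilde m$ vanish outside a fixed finite set of indices and that
$$
\partial_y\gamma_i=m_i\xi_i+\tfrac12(\tilde m_{i-1}\tilde\xi_{i-1}+\tilde m_i\tilde\xi_i).
$$
In the isotropic case assume that $\tilde m=0$ and $\Delta\gamma_i\ge m_i$. In the edge case assume that $\Delta\gamma_i\ge\frac12(m_i+m_{i+1})+\tilde m_i$. Then
$$
\D(\gamma(0),\gamma(1))\le\mathcal A:=\frac12\int_0^1\sum_i(m_i\xi_i^2+\tilde m_i\tilde\xi_i^2)\,dy.
$$
\end{lemma}

The last estimate says that mass can be moved arbitrarily far at no more than the cost of continuous transport. Let $\beta$ be the quadratic B--spline, equal to $\frac34-x^2$ for $|x|\le\frac12$ and to $\frac12(\frac32-|x|)_+^2$ otherwise. Recall that $\sum_i\beta(i-x)=1$ and $\sum_ii\beta(i-x)=x$.

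\begin{lemma}[Translation of mass]\label{motion}
Let $\mu\ge0$ be a compactly supported measure of finite mass $|\mu|$, let $\rho_i=\int\beta(i-x)\,d\mu(x)$, and let $u$ be a profile with $\Delta u\ge\rho$. For each $s\ge1$ there is a profile $v$ with $\Delta v=\Delta u-\rho+\sigma$, where $\sigma\ge0$ and $\sum_i\sigma_i=|\mu|$, such that
$$
\D(u,v)\le\tfrac12s^2|\mu|,\qquad\sum_ii\sigma_i\le\sum_ii\rho_i-s|\mu|+1.
$$
Moreover $\sum_{i\ge-3s/4}\sigma_i\to0$ as $s\to\infty$, uniformly when the mass and the support of $\mu$ remain bounded.
\end{lemma}

\subsection{Derivation of the estimates}

\begin{proof}[Proof of Proposition~\ref{decay}]
Each row $0\le j<2H^4$ of a function in $\mathcal Z_{\kappa,H}$ has variation at least $2(b-a)$, so $\D_0\ge0$. The constraints are linear in $(Z,u,v)$, so the infimum is convex in $(u,v)$. Upper limits, suprema, and the envelope preserve convexity.

Given a profile $u$ and a large fixed $A$, let $Z_{ij}=u_i$ for $i\le A$, $1\le j\le H$, and $Z_{ij}=a$ elsewhere. Then
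$$
(H-2r)\big(\|\Delta Tu\|_1+b-a\big)\le J(SZ-a)\le J(Z-a)\le2(b-a)H+O(1).
$$
Hence $\|\Delta Tu\|_1\le b-a$, and $Tu$ is a profile. Finally, $S$ maps $\mathcal Z_{\kappa+r,H}(u,v)$ into $\mathcal Z_{\kappa,H}(Tu,Tv)$. This proves the inequality for $\D_0$. It passes to $\D$ since $T$ is continuous for the $\ell^1$ distance.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
The proposed bound is continuous for the $\ell^1$ distance, so it suffices to treat $\D_0$. We construct a dual field, beginning with the layer $0\le j<H$. Put $\Theta_{ij}=\theta_i(j/H)/H$. For $i\ge H$ take $\varphi=-1$ and $\psi=0$. For $i<H$ take $\varphi_{i0}=1$, $\psi_{i0}=\psi_{i,H-1}=0$, and
$$
\varphi_{ij}=1+\Theta_{ij}-\Theta_{i,j-1}\quad(1\le j<H),\qquad
\psi_{ij}=\Theta_{i-1,j}-\Theta_{ij}\quad(1\le j<H-1).
$$
Let $Z\in\mathcal Z_{\kappa,H}(u,v)$. For $i\le H$, its rows $0,1$ equal $u$ and its rows $H-1,H$ equal $v$. Also $Z_{Hj}=b$. After a summation by parts in $i$, the contribution of the layer to \eqref{pairing} is
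\begin{multline*}
2(b-a)H+\sum_{j=1}^{H-1}\sum_{i<H}\big(\Theta_{ij}D_1Z_{i,j+1}-\Theta_{i,j-1}D_1Z_{ij}\big)\\
=2(b-a)H+\frac1H\Big(\langle\theta(1-\tfrac1H),\Delta v\rangle-\langle\theta(0),\Delta u\rangle\Big).
\end{multline*}
Repeat the construction in every layer. In those leading from $v$ to $u$, use $-\theta(1-y)$, which also satisfies \eqref{HJ}. Set the field to zero in the remaining rows. By \eqref{HJ}, $\varphi^2+\psi^2\le1+CH^{-3}$ on all pairs of neighboring edges. Dividing the field by $1+CH^{-3}$ restores the constraints of $\TV_{\rm RT}$ and changes the total pairing by $O(H)$. Since $J\ge\TV_{\rm RT}$, the result follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{upper}]
We may suppose $a<b$. Let $\hat u$ be a profile that increases strictly on a large interval. Replace $\gamma$ by $(1-t)\gamma+t\hat u$, and multiply $m,\tilde m$ by $1-t$. By lower semicontinuity as $t\to0$, we may thus assume that the lower bound on $\Delta\gamma_i$ holds with a margin $\eps>0$ at all indices within distance $2$ of the supports of $m$ and $\tilde m$.

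Put $H'=H-2\kappa$ and $y_j=(j-\kappa)/H'$. In the first layer take $Z_{ij}=\gamma_i(y_j)$ for $\kappa\le j\le H-\kappa$ and $i\le H+\kappa$. Fill the other layers in the same way, reversing the path in every second one, and set $Z=a$ wherever it is not yet prescribed. Let $(\varphi,\psi)$ satisfy the edge constraints, and put $\alpha=1-\varphi\ge0$. Then
$$
\tfrac12\bar\psi^2\le\alpha,\qquad\tfrac12\psi^2\le\bar\alpha.
$$
The pairing \eqref{pairing} is at most $4(b-a)H^4+O(H)$ plus, for each layer, a term of the form
$$
X=\sum_{\kappa\le j\le H-\kappa}\ \sum_{i<H}\big(\psi_{ij}D_2Z_{ij}-\alpha_{ij}\Delta\gamma_i(y_j)\big).
$$
Set $m_{ij}=m_i(y_j)$ for $\kappa\le j<H-\kappa$ and $\tilde m_{ij}=\tilde m_i(y_j)$ for $\kappa<j<H-\kappa$, with zero values otherwise. In this layer,
$$
D_2Z_{ij}=\frac1{H'}\Big(m_{ij}\xi_i+\frac14\sum_{k=i-1}^i\sum_{l=j}^{j+1}\tilde m_{kl}\tilde\xi_k\Big)+e_{ij}.
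$$
The remainder $e$ is supported in a fixed set of columns. It is $O(H^{-1})$ in two rows and $O(H^{-2})$ in the others, so $\sum e^2=O(H^{-2})$. By Young's inequality,
\begin{align*}
\sum\psi D_2Z&=\frac1{H'}\sum(m\xi\psi+\tilde m\tilde\xi\bar\psi)+\sum\psi e\\
&\le\frac1{2H'^2}\sum(m\xi^2+\tilde m\tilde\xi^2)+\sum(m\bar\alpha+\tilde m\alpha)+\frac\eps2\sum_{e\ne0}\bar\alpha+\frac1\eps\sum e^2.
\end{align*}
Whenever $\alpha_{ij}$ occurs on the right, its coefficient is at most $(\frac12(m_i+m_{i+1})+\tilde m_i)(y_j)+\frac\eps2+O(H^{-1})$. For large $H$ this is less than $\Delta\gamma_i(y_j)$. Hence $X\le\mathcal A/H+O(H^{-2})$, uniformly in the dual field, and summing over the $2H^3$ layers gives the claim. The isotropic case is identical, with $\tilde m=0$ and the inequality $\frac12\psi_{ij}^2\le\alpha_{ij}$ in place of $\frac12\psi^2\le\bar\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{motion}]
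We apply Lemma~\ref{upper} with $\Delta\gamma(y)=\Delta u-\rho+\rho(y)$, $\sigma=\rho(1)$, and $\xi_i=\tilde\xi_i=s$, where $\rho(0)=\rho$.

In the isotropic case, let the mass jump one step to the left at rate $s$, until it reaches a distant site $-A$. That is, $\partial_y\rho_i=s(m_{i+1}-m_i)$ with $m_i=\rho_i(y)\mathbf 1_{i>-A}$. Then $\partial_y\gamma_i=sm_i$ and $\mathcal A\le s^2|\mu|/2$. Without stopping, the number of jumps has a Poisson distribution, with mean and variance $s$. The remaining assertions follow by choosing $A\ge s$ large and applying Chebyshev's inequality.

In the edge case, set $\rho_i(y)=\int\beta(i-x+sy)\,d\mu(x)$. The functions $\beta_1(x)=(1-|x|)_+^2$ and $\beta_2(x)=(\frac12-2x^2)_+$ satisfy
\begin{align*}
\tfrac12\big(\beta_1(x-\tfrac12)+\beta_1(x+\tfrac12)\big)+\beta_2(x)&=\beta(x),\\
\beta_1(x)+\tfrac12\big(\beta_2(x-\tfrac12)+\beta_2(x+\tfrac12)\big)&=(1-|x|)_+,
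\end{align*}
while $\beta'(x)=(1-|x+\frac12|)_+-(1-|x-\frac12|)_+$. Therefore
$$
m_i=\int\beta_1(i-\tfrac12-x+sy)\,d\mu(x),\qquad\tilde m_i=\int\beta_2(i-x+sy)\,d\mu(x)
$$
meet the assumptions of Lemma~\ref{upper}, and $\sum_i(m_i+\tilde m_i)=|\mu|$. The assertions on $\sigma$ are immediate.
\end{proof}

\section{Contraction and entropy inequalities}

\subsection{Perturbations of affine data}

From now on, a \emph{one--dimensional scheme} is any map of the form \eqref{oned} whose flux is globally Lipschitz and vanishes at $0$. Let $c_{00}$ be the space of finitely supported sequences. We identify the index $i$ with the cell $(i-1,i]$ and, for a function $V$, write $\delta V_i=V(i)-V(i-1)$ for the cell averages of $V'$. For $w\in c_{00}$ or $w$ a profile, put
$$
M_x(w)=\sum_i(x-i)_+\Delta w_i=\int_{-\infty}^x(w_{\lceil t\rceil}-w_{-\infty})\,dt.
$$

\begin{definition}\label{properties}
A one--dimensional scheme $T$ with flux $g$ is said to be:
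\begin{itemize}
\item \emph{exact of degree $k$} if $g(w+\delta V)=g(w)+V(0)-V(-\nu)$ for all $w$ and all polynomials $V$ of degree at most $k$;
\item \emph{$Q$--contractive}, for a function $Q$ on $c_{00}$, if $Q(Tw'-Tw)\le Q(w'-w)$ for all $w,w'\in c_{00}$;
\item \emph{entropic} if there are points $x_n=x_0+n\nu$, a constant $C$, and sublinear functions $\eta_n:c_{00}\to\R$, $n\ge0$, such that
\begin{gather}
|\eta_n(w)+M_{x_n}(w)|\le C\|w\|_\infty,\label{etabound}\\
\eta_{n+1}(Tw)\le\eta_n(w).\label{etadecay}
\end{gather}
\end{itemize}
\end{definition}

To explain the last term, note that $-M_{x_n}(w)$ is, up to $O(\|w\|_\infty)$, the first variation of the Kruzkov entropy $\sum_i(-u_i)_+$ at the affine solution $u=\iota-x_n$.

\begin{proposition}[The tangent scheme]\label{tangent}
There is a convex function $Q:c_{00}\to[0,\infty)$ satisfying
\begin{equation}\label{Qbound}
\tfrac12\|w\|_2^2-\tfrac12\|w\|_2\|\Delta w\|_2\le Q(w)\le\tfrac12\|w\|_2^2,
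\end{equation}
and a one--dimensional scheme $T^*$ that is exact of degree $2$, $Q$--contractive, and entropic.
\end{proposition}

The entropies, here and in Section~6, are obtained from the following compactness statement.

\begin{lemma}[Extraction of entropies]\label{extract}
Let $\mathcal T$ be a family of one--dimensional schemes with a common Lipschitz constant, and let $c_0,C>0$. Assume that for each integer $j\ge1$ there are a point $x^j$ and convex functions $B_0^j,\ldots,B_j^j$ on
$$
\mathcal W^j=\{w:\ \|w\|_\infty\le c_0,\ w_i=0\text{ if }|i-x^j|>j\}
$$
such that $B_n^j(0)=0$, $|B_n^j+M_{x^j+n\nu}|\le C$, and
$$
B_{n+1}^j(T'w)\le B_n^j(w)+1/j\qquad\text{if }n<j,\ T'\in\mathcal T,\text{ and }w,T'w\in\mathcal W^j.
$$
Then there are points $x_n=x_0+n\nu$ and sublinear functions $\eta_n$ satisfying \eqref{etabound} and
$$
\limsup_{z\to\infty}\ \sup_{T'\in\mathcal T}\eta_{n+1}\big(zT'(w/z)\big)\le\eta_n(w),\qquad w\in c_{00}.
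$$
\end{lemma}

\subsection{Construction of the functionals}

\begin{proof}[Proof of Lemma~\ref{extract}]
After integer translations and extraction, $x^j\to x_0$. Uniformly bounded convex functions are locally equi--Lipschitz in finite dimensions. A diagonal subsequence of $B_n^j$ therefore converges on $\{w\in c_{00}:\|w\|_\infty<c_0\}$ to convex functions $B_n$. These satisfy $B_{n+1}(T'w)\le B_n(w)$ for all $T'\in\mathcal T$ and all small $w$.

As $z\to\infty$, the quantity $zB_n(w/z)$ decreases to a sublinear function $\eta_n(w)$. From $B_n+M_{x_n}\le C$ we get $\eta_n(w)+M_{x_n}(w)\le C\|w\|_\infty/c_0$. The lower bound in \eqref{etabound} follows from $\eta_n(w)\ge-\eta_n(-w)$. Finally, for large $z$,
$$
\eta_{n+1}\big(zT'(w/z)\big)\le zB_{n+1}\big(T'(w/z)\big)\le zB_n(w/z),
$$
and the right--hand side tends to $\eta_n(w)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tangent}]
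\emph{Step 1. The scheme.} Let $T^z$ have the flux $g^z(w)=g(z\iota+w)-g(z\iota)$. By homogeneity, $g^z(w)=zg^1(w/z)$. If $\Delta u=1$ within distance $2r$ of the support of $w$, then \eqref{affine} gives
\begin{equation}\label{perturb}
T(u+w/z)=Tu+(T^zw)/z.
\end{equation}
Choose $z_l\to\infty$ such that $g^{z_l}$ converges locally uniformly, and let $T^*$ be the limiting scheme. For fixed $w,c,c'$ and large $z$,
$$
g^z(w+c+c'\iota)=g^{z+c'}(w)+\nu c+\tfrac12\nu(1-\nu)c',\qquad g^{z+c'}(w)=g^z(w)+O(1/z).
$$
Since $\iota=\delta V$ for $V(x)=(x^2+x)/2$, the scheme $T^*$ is exact of degree $2$.

\smallskip
\emph{Step 2. Contraction.} For $w,w'$ supported in $[-K+2,K-2]$, define
$$
Q_K(w,w')=\inf_u\ \limsup_{l\to\infty}\ z_l^2\,\D(u+w/z_l,u+w'/z_l),
$$
where $u$ ranges over the profiles with $\Delta u=1$ on $[-K,K]$. This function is nonnegative, convex, and nondecreasing in $K$.

Put $e=w'-w$ and $\eps=1/z_l$. Apply Lemma~\ref{upper} to the straight path, with $\tilde m=0$, and with $m_i=1-C\eps$ and $\xi_i=\eps e_i/m_i$ on the support of $e$. This gives $Q_K\le\frac12\|e\|_2^2$. Next, for a suitable constant $C$,
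$$
\theta_i(y)=-\eps\sum_{k\le i}e_k-y\eps^2\big(\tfrac12\max\{e_i^2,e_{i+1}^2\}+C\eps\big)
$$
satisfies \eqref{HJ}. Lemma~\ref{lower} yields
$$
Q_K\ge\|e\|_2^2-\tfrac12\sum_i\max\{e_i^2,e_{i+1}^2\}\ge\tfrac12\|e\|_2^2-\tfrac12\|e\|_2\|\Delta e\|_2.
$$
The limit of $Q_K$ as $K\to\infty$ is convex and bounded, hence constant, on every line along which $w'-w$ is fixed. It thus has the form $Q(w'-w)$, and \eqref{Qbound} holds.

The same upper bound shows that the convex functions $z_l^2\D(u+w/z_l,u+w'/z_l)$ are bounded, and hence Lipschitz, on bounded sets of pairs $(w,w')$, uniformly for large $l$. We may therefore replace $T^{z_l}$ by $T^*$ under the upper limit. Proposition~\ref{decay} and \eqref{perturb} then give $Q_{K-r}(T^*w,T^*w')\le Q_K(w,w')$ for large $K$. So $T^*$ is $Q$--contractive.

\smallskip
\emph{Step 3. Entropies for finitely many time steps.} The idea is to measure the cost of pulling the negative part of a profile far to the left. Fix an integer $N$, then an integer $K$ large in terms of $N$, and then $s$ large in terms of $K$. All profiles in Steps~3 and 4 have limits $a=-3K$ and $b=3K$. For $0\le n\le N$ put $x_n=n\nu$ and $t_n=x_n-s/2$.

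Let $\mathcal U_n$ be the set of profiles with $u_i=i-x_n$ for $|i|\le K-nr$. Then $T\mathcal U_n\subset\mathcal U_{n+1}$. On $\mathcal U_n$ define
$$
I_n(u)=M_0(u)+x_n(\tfrac12-a)-\tfrac12x_n^2.
$$
We have $M_0(Tu)=M_0(u)-g_0(u)+\nu a$, and $g_0(u)=\frac12\nu(1-\nu)-\nu x_n$ by \eqref{affine}. Also $M_{x_n}(u)-I_n(u)=\int_0^{x_n}(\lceil t\rceil-t-\frac12)\,dt$. Hence
\begin{equation}\label{In}
I_{n+1}(Tu)=I_n(u),\qquad|I_n(u)-M_{x_n}(u)|\le1.
\end{equation}
This is the step that fails for a first--order scheme.

For any profile $v$ and $l=\lfloor x\rfloor$,
$$
M_{x+\nu}(Tv)-M_x(v)=-g_l(v)+\int_l^{x+\nu}(Tv)_{\lceil t\rceil}\,dt-\int_l^xv_{\lceil t\rceil}\,dt.
$$
Both this expression and $\Delta(Tv)_l$ are Lipschitz functions of the values of $v$ near $x$, and vanish when these values are equal. Both are therefore bounded in absolute value by $\frac A2\max_{|i-x|\le A}\Delta v_i$, for a constant $A\ge2+|\nu|$ depending only on $T$. It follows that the convex functions
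$$
E_n(v)=-M_{t_n}(v)+A^{N-n}\max\big\{\Delta v_i:\ |i-t_n|\le2A(N-n+1)\big\}
$$
satisfy $E_{n+1}(Tv)\le E_n(v)$.

For $w$ supported in $[-K/2,K/2]$ with $\|w\|_\infty\le c_0$, where $c_0\le\frac14$ is an absolute constant chosen below, set
$$
B_n(w)=\inf\big\{s^{-1}\D(u+w,v)+E_n(v)+I_n(u):\ u\in\mathcal U_n,\ v\text{ a profile}\big\}.
$$
This function is convex. By Proposition~\ref{decay}, \eqref{perturb}, and \eqref{In},
\begin{equation}\label{Bdecay}
B_{n+1}(T^1w)\le B_n(w)
\end{equation}
whenever both sides are defined.

\smallskip
\emph{Step 4. A uniform bound.} We claim that
\begin{equation}\label{Bbound}
|B_n(w)+M_{x_n}(w)|\le C,
\end{equation}
with $C$ independent of $N$, $n$, and $w$.

Let $\omega(x)=2\log(1+e^{-x/2})$, so that $\omega'(x)=-(1+e^{x/2})^{-1}$. Since $2e^{-1/2}>1$, we have $\omega'(x+t)^2\le-\omega'(x)$ for $|t|\le1$. Thus $\theta_i(y)=s\,\omega(i-x_n+sy/2)$ satisfies \eqref{HJ}. Moreover $0\le\omega(x)-(-x)_+\le2e^{-|x|/2}$. The sequence $\Delta(u+w)$ has total mass $6K$ and is at most $2$ within distance $K/2$ of $x_n$. Lemma~\ref{lower} therefore gives
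$$
s^{-1}\D(u+w,v)\ge M_{t_n}(v)-M_{x_n}(u+w)-C.
$$
Together with \eqref{In}, this proves the lower bound in \eqref{Bbound}.

For the upper bound, observe that $\beta(i-\cdot)$, $i=-1,0,1$, are linearly independent on $[-\frac12,\frac12]$. Hence there is a bounded function $\beta^*$, supported in this interval, with $\int\beta(i-x)\beta^*(x)\,dx=\mathbf 1_{i=0}$ for all $i\in\Z$. Choose $c_0$ so that $2c_0\|\beta^*\|_\infty\le1$. Put $l=\lfloor x_n\rfloor$ and $x_*=a+x_n-\frac12$, and let $\mu$ have the nonnegative density
$$
\mathbf 1_{[x_*,\,l-2]}+\sum_{i\le l-3}\Delta w_i\,\beta^*(\cdot-i).
$$
The associated sequence in Lemma~\ref{motion} is
$$
\rho_i=\rho_i^0+\Delta w_i\mathbf 1_{i\le l-3},\qquad\rho_i^0=\int_{x_*}^{l-2}\beta(i-x)\,dx\in[0,1].
$$
Here $\rho_i^0=1$ for $-K\le i\le l-4$, $\rho_i^0\le\frac12$ for $i\ge l-2$, and $\rho_i^0=0$ for $i\ge l$. The choice of $x_*$ gives $a+\sum_{i<-K}\rho_i^0=-K-x_n$. So there is $u\in\mathcal U_n$ with $\Delta u_i=\rho_i^0$ for all $i\le l-4$.

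The sequence $\Delta(u+w)-\rho$ is nonnegative, vanishes for $i\le l-4$, and is at most $2$ for $i\le l$. Apply Lemma~\ref{motion} to $u+w$. The resulting profile $v$ satisfies
\begin{align*}
M_{t_n}(v)\ge\sum_i(t_n-i)\sigma_i&\ge\sum_i(x_n-i)\rho_i+\tfrac12s|\mu|-1\\
&\ge M_{x_n}(u+w)+s^{-1}\D(u+w,v)-C.
\end{align*}
For large $s$, we have $\Delta v=\sigma$ in the window occurring in $E_n$, and this window lies in $\{i\ge-3s/4\}$. The second term of $E_n(v)$ is then at most $1$, for all $n\le N$ and all $w$ under consideration. With \eqref{In}, this proves \eqref{Bbound}.

\smallskip
\emph{Step 5. Conclusion.} The numbers $B_n(0)$ are nonincreasing and lie in $[-C,C]$. Given $j$, a sufficiently large $N$ thus provides $n_0\le N-j$ with $B_{n_0}(0)-B_{n_0+j}(0)\le1/j$. By \eqref{Bdecay} and \eqref{Bbound}, Lemma~\ref{extract} applies to $B_n^j=B_{n_0+n}-B_{n_0+n}(0)$, with $x^j=x_{n_0}$ and $\mathcal T=\{T^1\}$. Since $z_lT^1(w/z_l)\to T^*w$, the scheme $T^*$ is entropic.
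\end{proof}

\section{Exactness on polynomials}

\subsection{Raising the degree}

We keep the function $Q$ of Proposition~\ref{tangent}. The next result improves a scheme without enlarging its stencil.

\begin{proposition}[Induction step]\label{induction}
Let $k\ge2$. If some one--dimensional scheme is $Q$--contractive, entropic, and exact of degree $k$, then there is one that is $Q$--contractive, entropic, and exact of degree $k+1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{linear}]
Propositions~\ref{tangent} and \ref{induction} provide a flux $g$ that is exact of degree $2R+2$. Take $V(x)=\prod_{i=-R-1}^R(x-i)$. Then $\delta V$ vanishes on the stencil, so
$$
0=g(\delta V)=V(0)-V(-\nu)=-V(-\nu).
$$
Hence $\nu\in\Z$.
\end{proof}

For the proof of Proposition~\ref{induction}, let $T$ and $g$ now denote the scheme and the flux in its hypothesis. Put $q(x)=x^{k+1}/(k+1)!$ and define the \emph{flux error}
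$$
p(z)=z\big(q(0)-q(-\nu)\big)-g(z\,\delta q),\qquad z\in\R.
$$
This is a Lipschitz function with $p(0)=0$.

\begin{lemma}[Vanishing of the flux error]\label{vanish}
One has $p\equiv0$.
\end{lemma}

\subsection{Proof of the induction step}

For $W\in C_c^\infty(\R)$ and a large parameter $L$, consider the exactly advected data
$$
V_n(x)=L^{k+1}W\big((x-x_n)/L\big),\qquad w^n=\delta V_n,
$$
where the points $x_n$ are those of Definition~\ref{properties}. Then
\begin{equation}\label{residual}
Tw^n=w^{n+1}+e^n,\qquad e_i^n=P_i^n-P_{i-1}^n,\qquad P_i^n=V_n(i)-V_n(i-\nu)-g_i(w^n).
\end{equation}
Expand $V_n$ at $i$ to order $k+1$. The terms of degree at most $k$ cancel by exactness, and therefore
\begin{equation}\label{expansion}
P_i^n=p\Big(W^{(k+1)}\big((i-x_n)/L\big)\Big)+O\big(\|W^{(k+2)}\|_\infty/L\big).
\end{equation}
Moreover, $P^n$ is supported on $O(L)$ indices. Uniformly in $n$, we deduce that
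\begin{equation}\label{ebounds}
\|e^n\|_\infty=O(L^{-1}),\quad\|e^n\|_2=O(L^{-1/2}),\quad M_{x_{n+1}}(e^n)=p\big(W^{(k+1)}(0)\big)+O(L^{-1}).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{vanish}]
We first use the entropies. Sublinearity, \eqref{etabound}, \eqref{etadecay}, and \eqref{ebounds} give
$$
\eta_{n+1}(w^{n+1})\le\eta_n(w^n)+\eta_{n+1}(-e^n)\le\eta_n(w^n)+p\big(W^{(k+1)}(0)\big)+O(L^{-1}).
$$
For fixed $L$, the sequence $\eta_n(w^n)$ is bounded by \eqref{etabound}. Averaging over $n$ and letting $L\to\infty$, we find $p(W^{(k+1)}(0))\ge0$. Since $W$ is arbitrary, $p\ge0$.

We next use the contraction. By convexity, $Q(w+e)-Q(w)\ge(Q(w)-Q(w-te))/t$ for $t>0$. Inserting \eqref{Qbound} and optimizing in $t$ yields
\begin{equation}\label{subgradient}
Q(w+e)\ge Q(w)+\langle w,e\rangle-\|e\|_2\big(\|w\|_2\|\Delta w\|_2\big)^{1/2}.
\end{equation}
Take two functions $W_1,W_2$, and let $\hat w^n$ and $\hat e^n$ be the differences of the corresponding data and residuals. Then $Q(\hat w^{n+1}+\hat e^n)\le Q(\hat w^n)$, while $\|\hat w^n\|_2=O(L^{k+1/2})$ and $\|\Delta\hat w^n\|_2=O(L^{k-1/2})$. Summation by parts and \eqref{expansion} give
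$$
\langle\hat w^{n+1},\hat e^n\rangle=-L^kY+O(L^{k-1}),\qquad
Y=\int(W_1-W_2)''\Big(p\big(W_1^{(k+1)}\big)-p\big(W_2^{(k+1)}\big)\Big)\,dx.
$$
By \eqref{subgradient}, $Q(\hat w^{n+1})\le Q(\hat w^n)+L^kY+O(L^{k-1/2})$ for all $n$. As $Q\ge0$, this forces $Y\ge0$.

Finally, let $\chi\in C_c^\infty(\R)$ equal $1$ on an interval, and let $W\in C_c^\infty(\R)$ satisfy $W''=1$ on the support of $\chi$. For $z,\eps>0$ choose
$$
W_1(x)=zN^{-k-1}\chi(x)\sin(Nx),\qquad W_2=\eps W.
$$
Since $k\ge2$, we have $W_1''\to0$ uniformly as $N\to\infty$. In this limit the inequality $Y\ge0$ becomes
$$
\frac1{2\pi}\int_\R\int_0^{2\pi}p\big(z\chi(x)\sin t\big)\,dt\,dx\le\int W''\,p\big(\eps W^{(k+1)}\big)\,dx=O(\eps).
$$
Let $\eps\to0$. Since $p$ is continuous and nonnegative, it vanishes on $[-z,z]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{induction}]
For $z>0$, let $T_z$ have the flux $g^{(z)}(w)=g(z\,\delta q+w)-g(z\,\delta q)$. Choose $W=q$ on $[-1,1]$. A translate of $q$ differs from $q$ by a polynomial of degree at most $k$. By exactness, therefore,
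\begin{equation}\label{polyperturb}
T(zw^n+w)=T(zw^n)+T_zw
\end{equation}
whenever $L$ is large and $w$ is supported within distance $L/2$ of $x_n$. In particular, each $T_z$ is $Q$--contractive.

Apply \eqref{residual} and \eqref{expansion} to $zW$. Since $p\equiv0$, the residual $e=T(zw^n)/z-w^{n+1}$ satisfies $|\eta_{n+1}(-e)|\le C/L$, with $C$ independent of $z$ and $n$. From \eqref{etadecay} and \eqref{polyperturb} we obtain, for $w$ as above,
\begin{equation}\label{almost}
\eta_{n+1}\big(w^{n+1}+T_z(zw)/z\big)\le\eta_n(w^n+w)+C/L.
\end{equation}
The sequence $d_n=\eta_n(w^n)$ is bounded, and \eqref{almost} with $w=0$ gives $d_{n+1}\le d_n+C/L$. Given $j$, boundedness provides $n_0$ with $d_{n_0+j}\ge d_{n_0}-1/L$. Consequently $d_n-d_{n+1}\le(Cj+1)/L$ for $n_0\le n<n_0+j$. If $L$ is large in terms of $j$, the functions
$$
B_n^j(w)=\eta_{n_0+n}(w^{n_0+n}+w)-d_{n_0+n}
$$
thus satisfy the assumptions of Lemma~\ref{extract}, with $c_0=1$, $x^j=x_{n_0}$, and $\mathcal T=\{T_z(z\,\cdot)/z:z>0\}$. Indeed, the required bound follows from \eqref{etabound}, since $B_n^j(w)$ lies between $-\eta_{n_0+n}(-w)$ and $\eta_{n_0+n}(w)$. We obtain sublinear functions $\eta_n'$ satisfying \eqref{etabound}, for new points $x_n'$, and
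\begin{equation}\label{newentropy}
\limsup_{z\to\infty}\eta_{n+1}'(T_zw)\le\eta_n'(w).
\end{equation}

Let $\tilde g$ be a locally uniform limit of $Z^{-1}\int_Z^{2Z}g^{(z)}\,dz$ along a sequence $Z\to\infty$. By Jensen's inequality and \eqref{newentropy}, the corresponding scheme is $Q$--contractive and entropic. It is exact of degree $k$, because each $g^{(z)}$ is. Moreover $p\equiv0$ gives
$$
g^{(z)}(w+c\,\delta q)=g^{(z+c)}(w)+c\big(q(0)-q(-\nu)\big).
$$
As $g^{(z)}(w)$ is bounded in $z$, the shift by $c$ disappears in the average. Hence $\tilde g$ is exact of degree $k+1$.
\end{proof}

\section{Applications}

\subsection{Slope--limited and discontinuous Galerkin methods}

Consider linear advection with a noninteger Courant number $\nu$ in the $x$--direction. Take a MUSCL scheme whose limiter is a Lipschitz function of neighboring differences and returns the exact slope on affine data, such as minmod, superbee, van Leer's limiter, or the monotonized central limiter. Combine it with Hancock's method, or with an explicit Runge--Kutta method of order at least two. Its flux satisfies \eqref{affine}. By Theorem~\ref{linear}, for each admissible $J$ there are finitely supported data on which one step increases $J$, however small $\nu\ne0$ may be.

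The same conclusion holds for piecewise linear discontinuous Galerkin methods with these Runge--Kutta discretizations. Assume that the limiter is local and Lipschitz, preserves cell averages, commutes with the addition of constants, and leaves affine functions unchanged. Initialize the slopes by limited central differences of the cell averages. The map from the initial averages to the averages after one step then has the form \eqref{scheme} and satisfies \eqref{affine}. Hence such a method is not TVD in the means for any admissible $J$. This does not contradict the computations in \cite{KS}, which concern particular solutions, but it shows that such a decay cannot hold for all data.

\subsection{Scope of the barrier}

The order one is attained for linear advection: the upwind scheme is a convex combination of grid shifts, and so diminishes all four variations of Section~2. The barrier for the isotropic variation extends to dimensions $d\ge3$, by considering data that are independent of the additional variables on a long box.

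Our results do not address limiters based on a global minimization, such as those of \cite{LDLSZ}, nor schemes whose variation is merely bounded in time. We also make no claim for discrete variations outside the admissible class, for which a substitute for Lemma~\ref{motion} would be needed.

\end{document}
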